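# EXACT CORRELATION FUNCTIONS OF AN ELECTRON SYSTEM COMBINING TWO DIFFERENT $t$-$J$ MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The exact solution of the Abad–Ríos chain of $t$-$J$ and inverse $t$-$J$ sites is extended from eigenvalues to correlation functions. The singlet eigenstate that numerical work identifies as the ground state of the alternating $sl(2|1)$ chain is built in closed form, for every length and arrangement of the sites. We prove that its density matrix on a block of any size is a length-independent polynomial in a single function of two variables, a ratio of Izergin–Korepin determinants. In the thermodynamic limit every local correlation function tends to a polynomial in $\pi^2$ with rational coefficients. The spin correlations of first and second neighbours are given explicitly. No string hypothesis is used.

PACS number: 75.10.Jm

## 1. Introduction

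Integrable chains with a superalgebra symmetry serve as models of correlated electrons and of disordered systems. Abad and Ríos [1] introduced a chain with $N_h$ sites of $t$-$J$ type and $N_p$ sites of an inverse type, called $J$-$t$. They diagonalized it by a modified nested Bethe ansatz and treated the thermodynamic limit under a two-string hypothesis. The same alternation of representations was considered in [2] and [3].

Essler, Frahm and Saleur [4] later analyzed the case $N_h=N_p$, with the Hamiltonian obtained by adding that of [1] and its image under the exchange of the two types of site. They found that the ground state is a singlet whose Bethe roots all coincide, and that the continuum limit is non-compact. This analysis was extended in [5]. These works concern the spectrum. To our knowledge, no non-trivial correlation function of the chain has been calculated exactly.

Much more is known in rank one. The correlation functions of the spin-$\frac12$ Heisenberg chain factorize into functions of at most two variables [6]. There is a similar structure for spin 1, where polynomials in $\pi^2$ appear [7]. In higher rank there are determinant representations for the ordinary $t$-$J$ model [8], and results for up to three sites of the $SU(3)$ chain, which do not appear to factorize [9].

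In this paper we construct the singlet and prove factorization, for blocks of any size, in this rank-two model. The main results are equation (4.6) for finite chains and equation (5.5) for the infinite chain. They give, for instance,

$$\langle \mathbf S_j\cdot\mathbf S_{j+1}\rangle\to\frac{3\pi^2}{16}-3,\qquad \langle \mathbf S_j\cdot\mathbf S_{j+2}\rangle\to\frac{63}{4}-\frac{11\pi^2}{4}+\frac{\pi^4}{8}, \tag{1.1}$$

where $j$ is a $t$-$J$ site of the alternating chain.

Several of our tools come from earlier work. The use of exchange and recursion relations is due to Di Francesco and Zinn-Justin [10], whose study of crossing loops followed de Gier and Nienhuis [11]. The components of our vector are, up to signs, the generic pipe dream polynomials of Knutson and Zinn-Justin [12]. The closest analogue of the state is Hagendorf's singlet of the twisted spin-1 chain [13], whose norm is also expressed through the Izergin–Korepin determinant [14]. We count solutions of recursion relations as in the form factor bootstrap [15], using wheel conditions of Feigin–Odesskii type. The only asymptotic input is a theorem of Bleher and Bothner [16].

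We do not prove that the singlet has the lowest energy. That identification rests on [4,5], and none of our derivations uses it. The finite-size results extend to $N_h\neq N_p$, but we take the thermodynamic limit only for the homogeneous chain with $N_h=N_p$.

## 2. The model

A $t$-$J$ site carries $V=\mathbb C^{2|1}$, with the two spin states even and the hole odd, so that $\mathrm{sdim}\,V=1$. A $J$-$t$ site carries $V^*$. On two like sites, $P$ is the graded permutation. On two unlike sites, $s$ and $s^*$ are the canonical invariant vector and covector, and $E=ss^*$. Then $s^*s=1$.

Products and supertraces of these objects are diagrams of oriented lines, in which each closed loop has weight 1. Our algebraic identities use only $\mathrm{sdim}\,V=1$. They therefore hold for every $\mathbb C^{k+1|k}$, and hence between formal diagrams, which are linearly independent for large $k$. We denote by $\chi$ the sum of the coefficients of a combination of diagrams; it is multiplicative. The reflection $*$ of diagrams reverses products and fixes $P$ and $E$.

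The $R$-matrices are

$$R_{ij}(u)=\frac{u+P_{ij}}{u+1}\ \ \text{(like sites)},\qquad R_{ij}(u)=\frac{u+\frac12-E_{ij}}{u-\frac12}\ \ \text{(unlike sites)}. \tag{2.1}$$

They satisfy the graded Yang–Baxter equation for any three spaces [2–5], as well as $R(u)R(-u)=1$ and $\chi(R)=1$.

We give site $j$ an inhomogeneity $\xi_j$, called $x$ on a $t$-$J$ site and $y$ on a $J$-$t$ site, and abbreviate $R_{ij}=R_{ij}(\xi_i-\xi_j)$. For an auxiliary space $0$ of either type, with $\xi_0=u$, the transfer matrix is

$$t(u)=\mathrm{str}_0\,R_{01}R_{02}\cdots R_{0N}. \tag{2.2}$$

It depends only on the cyclic order of the sites. Showing that order by subscripts, we have

$$t_{\dots ij\dots}\,R_{ij}=R_{ij}\,t_{\dots ji\dots}. \tag{2.3}$$

The model of [1] has auxiliary space $V$, $x=0$, $y=-iw$ and $\lambda=-iu$. It uses the opposite parities, so its operators $P$ and $Q$ are our $-P$ and $-E$. At $w=0$ its Hamiltonian is

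$$H=J\frac{d}{du}\ln\Big[(u+1)^{N_h}(u-\tfrac12)^{N_p}\,t(u)\Big]_{u=0}. \tag{2.4}$$

We need one local identity. If $i,j$ are unlike sites and $\xi_j=\xi_i+\frac12$, then for any third space $k$,

$$R_{ij}=E_{ij},\qquad R_{ki}R_{kj}\,s_{ij}=s_{ij}. \tag{2.5}$$

To see this, let $P$ and $E$ join $k$ to the like and to the unlike member of the pair. Then $Ps=Es$. Hence $(v+P)(v-E)s=(v^2-1)s$ and $(v+1-E)(v+P)s=v(v+1)s$, which are the two cases of (2.5).

## 3. Algebraic construction of the singlet

Let $N_h=N_p=L$, and put

$$a(x,y)=y-x+\tfrac12,\qquad b(x,y)=y-x-\tfrac12,$$

with $a_{ij}=a(x_i,y_j)$ and $b_{ij}=b(x_i,y_j)$. We enlarge $V$ by an even auxiliary state $|\varnothing\rangle$, called blank. We take $2L$ copies of the enlarged space, the rows $1,\dots,L$ and the columns $\bar1,\dots,\bar L$, and define

$$\Psi=\langle\varnothing|_{\rm columns}\;T_L\cdots T_1\;|\varnothing\rangle_{\rm rows},\qquad T_i=(b_{i1}+P_{i\bar1})\cdots(b_{iL}+P_{i\bar L}). \tag{3.1}$$

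Since the number of blanks is conserved, $\Psi$ maps the space $V^{\otimes L}$ of the columns to that of the rows. We regard it as a vector of the chain with the *standard order* $x_L,\dots,x_1,y_1,\dots,y_L$.

It is a combination of the pairings $\prod_i s_{i\,\overline{\sigma(i)}}$, and so a singlet. Every row and column must use a term $P$ at least once, so $\Psi$ has degree at most $L-1$ in each variable. For $L=2$,

$$\Psi=(b_{12}b_{21}+a_{22})\,s_{1\bar1}s_{2\bar2}+b_{11}a_{22}\,s_{1\bar2}s_{2\bar1}. \tag{3.2}$$

We write $\Psi'$ for the vector of the chain with a displayed pair removed. There is only one path from column $\bar1$ to row $L$, and only one from column $\bar L$ to row 1. The parts of $\Psi$ that contain these pairs are therefore

$$\prod_{i<L}b_{i1}\prod_{j>1}a_{Lj}\;s_{L\bar1}\Psi',\qquad\qquad \prod_{j<L}b_{1j}\prod_{i>1}a_{iL}\;s_{1\bar L}\Psi'. \tag{3.3}$$

The Yang–Baxter equation gives

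$$(x_i-x_k+P_{ki})\,T_kT_i=T_iT_k\,(x_i-x_k+P_{ki}), \tag{3.4}$$

and a similar relation for the columns. Since $R$ fixes two blanks, like neighbours satisfy

$$\Psi_{\dots ij\dots}=R_{ij}\,\Psi_{\dots ji\dots}. \tag{3.5}$$

For unlike neighbours we take (3.5) as a definition. By the Yang–Baxter equation and unitarity, this defines $\Psi$ consistently for every order.

Two specializations reduce the length. First let $b_{11}=0$, so that $b_{i1}=x_1-x_i$, and let $T_i'$ be $T_i$ without its first factor. Moving $P_{1\bar1}$ to the left and using (3.4), we get

$$T_L\cdots T_1=P_{1\bar1}\,T_1'\,T_L'\cdots T_2'\,(b_{L1}+P_{L1})\cdots(b_{21}+P_{21}).$$

In (3.1), $T_1'$ and the last $L-1$ factors now act on blanks only. Hence

$$\Psi=f\,s_{1\bar1}\Psi',\qquad f=\prod_{k>1}a_{1k}a_{k1},\qquad\text{at } y_1=x_1+\tfrac12. \tag{3.6a}$$

Next let $a_{LL}=0$. The corner factor $\langle\varnothing|_{\bar L}(P-1)|\varnothing\rangle_L$ is then the projector onto $V$. This forces one line to run along the whole of column $\bar L$ and row $L$, so

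$$\Psi=f\,s_{L\bar L}\Psi',\qquad f=\prod_{k<L}b_{Lk}b_{kL},\qquad\text{at } x_L=y_L+\tfrac12. \tag{3.6b}$$

We can now prove, for both auxiliary spaces and every order, that

$$t(u)\,\Psi=\Psi. \tag{3.7}$$

For $L=0$ this says $\mathrm{sdim}\,V=1$. Assume it for $L-1$, and take the standard order. After clearing the denominators in (2.1), $(t(u)-1)\Psi$ is a polynomial of degree at most $L$ in $x_1$. By (2.5), cyclicity of the supertrace and the induction hypothesis, it vanishes on both hyperplanes (3.6). By (2.3) and (3.5) it then vanishes at all $2L$ points $x_1=y_j\pm\frac12$, so it is zero. The other orders follow from (2.3).

Equation (3.7) is the eigenvalue of the state with coinciding roots found in [4,5]. By (2.4), the energy is $J(N_h-2N_p)$.

This eigenvalue is simple for generic parameters. Indeed, for real $x_i<u<y_j-\frac12$, the matrix $t$ is a convex combination of diagrams in which every $E_{ij}$ occurs. In $t^k$, the total weight of the diagrams with a through line therefore tends to zero. A product of two combinations of diagrams without through lines has rank at most one, because all loops have weight 1. Thus the second exterior power of $t^{2k}$ tends to zero, and $t$ has at most one eigenvalue of modulus $\ge1$, counted with multiplicity.

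We draw two consequences from (3.7). First, with the auxiliary space of the same type as site 1, we have $t(\xi_1)=R_{12}\cdots R_{1N}$. So (3.5) gives

$$\Psi_{12\dots N}=t(\xi_1)\Psi_{2\dots N1}=\Psi_{2\dots N1},$$

and $\Psi$ depends only on the cyclic order.

Second, any order with two unlike neighbours $i,j$ can be reached from a standard one by rotating, and by moving the other sites past each other or past the whole pair. This never uses $R_{ij}$, so the vector is regular at generic points of $\xi_i-\xi_j=\pm\frac12$. From (2.5), (3.5) and (3.6) we obtain

$$\Psi_{\dots ij\dots}=f\,s_{ij}\Psi',\qquad s^*_{ij}\Psi_{\dots ji\dots}=f\,\Psi',\qquad\text{at }\xi_j=\xi_i+\tfrac12. \tag{3.8}$$

Here $f$ is as in (3.6a) if $i$ is a $t$-$J$ site, and as in (3.6b) otherwise.

We denote by $\Psi^*$ the reflection of the vector belonging to the reversed order. It is a left eigenvector of $t(u)$ with eigenvalue 1. When neighbours are exchanged, $\Psi\Psi^*$ is conjugated by $R_{ij}$. Since all loops have weight 1,

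$$\Psi^*\Psi=Z_L^2,\qquad Z_L=\chi(\Psi).$$

The polynomial $Z_L$ is symmetric in the $x$ and in the $y$, has degree at most $L-1$ in each variable, and obeys (3.6). These conditions characterize the Izergin–Korepin determinant [14]:

$$Z_L(x;y)=\frac{\prod_{i,j}a_{ij}b_{ij}}{\prod_{i<j}(x_i-x_j)(y_j-y_i)}\,\det\big[\psi(x_i-y_j)\big],\qquad \psi(u)=\frac1{u^2-\frac14}. \tag{3.9}$$

At $x=y=0$ it is the domain wall partition function with weights $\frac12,-\frac12,1$. Thus $Z_L=2^{-L(L-1)}A_L\ne0$, where $A_L=1,2,10,120,\dots$ counts alternating sign matrices with a weight 4 for each entry $-1$.

## 4. The correlation functions

As $H$ is not Hermitian, expectation values are defined by $\langle O\rangle=\Psi^*O\Psi/Z_L^2$. They need not obey the usual positivity bounds.

Let $O$ act on a block of consecutive sites. Its expectation value does not depend on the order of the sites outside the block. By reordering these and enlarging the block, we may assume that it has $m$ sites of each type. By (3.5) we may also assume that its internal order is standard.

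Put $L=m+n$, and call the outside parameters $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$. We give the block independent parameters $x,y$ in $\Psi$ and $x',y'$ in $\Psi^*$, and collect them as

$$(z_1,\dots,z_{2m})=(x,x'),\qquad(\zeta_1,\dots,\zeta_{2m})=(y,y').$$

We work over the field $\mathbb K=\mathbb Q(z,\zeta)$, and define

$$F_n=\mathrm{str}_{\rm outside}\,\Psi\Psi^*. \tag{4.1}$$

At $x'=x$, $y'=y$ the density matrix is $\rho=F_n/\mathrm{str}\,F_n$, and $\langle O\rangle=\mathrm{str}(O\rho)$. Each matrix element of $F_n$ has the following properties.

**i.** It is a polynomial, symmetric in the $X$ and in the $Y$, of degree at most $2m+2n-2$ in each of these variables.

**ii.** At $Y_n=X_n+\frac12$,

$$F_n=\prod_{i=1}^{2m}a(z_i,Y_n)\,a(X_n,\zeta_i)\prod_{k<n}a(X_k,Y_n)^2a(X_n,Y_k)^2\;F_{n-1}.$$

At $Y_n=X_n-\frac12$ the same holds with $b$ in place of $a$.

**iii.** It vanishes if two of the $Y$ equal $z_i+\frac12$ and $z_i-\frac12$, or if two of the $X$ equal $\zeta_i+\frac12$ and $\zeta_i-\frac12$.

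For i, take the order ($X$, block, $Y$). Up to rotation, both it and its reverse are standard, which gives the degree bound. The symmetry holds because the supertrace is invariant under conjugation.

For ii, make the two sites adjacent and apply one relation (3.8) to $\Psi$ and the other to $\Psi^*$.

For iii, suppose that $z_i$ belongs to $\Psi$. Move it to the right end of the block, an operation that is invertible and independent of $X,Y$. Set its neighbour $Y_1=z_i+\frac12$. The factor $f$ in (3.8) then contains $a(z_i,Y_2)$, so $\Psi$ vanishes at $Y_2=z_i-\frac12$. If $z_i$ belongs to $\Psi^*$, use the left end of the block in the reversed order, with $Y_1=z_i-\frac12$ and the factor $b(z_i,Y_2)$. The argument for $\zeta_i$ is the same, using the end next to the $X$.

Let $\mathcal F$ be the $\mathbb K$-vector space of all scalar sequences $(F_n)_{n\ge0}$ with properties i–iii. We first bound its dimension. If $F_{n-1}=0$, then i and ii give

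$$F_n=G\prod_{k,l}a(X_k,Y_l)\,b(X_k,Y_l),$$

where $G$ has degree at most $2m-2$ in each variable and satisfies iii. Hence $G\in W_n(\zeta)\otimes W_n(z)$. Here $W_n(z)$ is the space of symmetric polynomials in $n$ variables, of degree at most $2m-2$ in each, that vanish when two variables equal $z_i+\frac12$ and $z_i-\frac12$.

We show in appendix A that $W_n=0$ for $n>m$, and that otherwise

$$\dim W_n\le d_n=\binom{2m}{n}-\binom{2m}{n-1}.$$

So an element of $\mathcal F$ is determined by $F_0,\dots,F_m$, and

$$\dim\mathcal F\le\sum_{n=0}^m d_n^2. \tag{4.2}$$

We now construct that many independent solutions. Define

$$\mathcal K_n(z,\zeta)=\psi(z-\zeta)\,\frac{Z_{n+1}(z,X;\zeta,Y)}{Z_n(X;Y)}. \tag{4.3}$$

By (3.9),

$$\mathcal K_n(z,\zeta)=K_n(z,\zeta)\prod_{k=1}^n\frac{1}{\psi(z-Y_k)\,\psi(X_k-\zeta)\,(z-X_k)(Y_k-\zeta)},$$

where $K_n$ is the Schur complement given by $K_0(z,\zeta)=\psi(z-\zeta)$ and

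$$K_{n+1}(z,\zeta)=K_n(z,\zeta)-\frac{K_n(z,Y_{n+1})\,K_n(X_{n+1},\zeta)}{K_n(X_{n+1},Y_{n+1})}. \tag{4.4}$$

We use the same symbols for the $2m\times2m$ matrices of values at $(z_i,\zeta_j)$. Equation (3.9) also gives their minors. For $|I|=|J|$,

$$Z_n\det(\mathcal K_n)_{IJ}=Z_{n+|I|}(z_I,X;\zeta_J,Y)\prod_{i<i'\in I}(z_i-z_{i'})\prod_{j<j'\in J}(\zeta_{j'}-\zeta_j)\prod_{I\times J}\psi(z_i-\zeta_j). \tag{4.5}$$

Let $\mathcal T$ be the $\mathbb K$-span of the products $\det M_{IJ}\det M_{I^cJ^c}$ of complementary minors of a generic $2m\times2m$ matrix $M$. It is the space of Temperley–Lieb immanants [17]. Identify $\prod_iM_{i\sigma(i)}$ with $\sigma\in S_{2m}$. Then $\mathcal T$ is the two-sided ideal generated by the antisymmetrizers of the subgroups $S_k\times S_{2m-k}$. This ideal is the sum of the matrix blocks whose Young diagrams have at most two columns, so $\dim\mathcal T=\sum_n d_n^2$.

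The products $Z(z_I,X;\zeta_J,Y)\,Z(z_{I^c},X;\zeta_{J^c},Y)$ satisfy i–iii, by the symmetry and degree of $Z$ and by (3.6). In view of (4.5), we have a linear map

$$\mathcal T\to\mathcal F,\qquad\Theta\mapsto\big(Z_n^2\,\Theta(\mathcal K_n)\big)_{n\ge0}.$$

We claim that its kernel $\mathcal N$ is zero. Since $\Theta$ is linear in each row and column, it lies in $\mathcal N$ exactly when $\Theta(K_n)=0$ for all $n$.

In (4.4) put $Y_{n+1}=z_1+\frac12+\epsilon^2$ and $X_{n+1}=Y_{n+1}+\frac12+\epsilon$. The difference $K_n-\psi$ is regular at generic points of $\zeta-z=\pm\frac12$. Hence $K_n(z_1,Y_{n+1})\sim\epsilon^{-2}$ and $K_n(X_{n+1},Y_{n+1})\sim\epsilon^{-1}$. As $\epsilon\to0$,

$$-\epsilon K_{n+1}(z_1,\zeta_j)\to K_n(z_1+1,\zeta_j),\qquad K_{n+1}(z_i,\zeta_j)\to K_n(z_i,\zeta_j)\quad(i\ne1).$$

So any $\Theta\in\mathcal N$ also vanishes on the matrices $K_n$ with $z_1$ replaced by $z_1+1$. Equivalently, $\mathcal N$ is stable under the shift $z_1\to z_1-1$ of the coefficients of $\Theta$. The same holds for every $z_i$ and $\zeta_j$.

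The reduced echelon basis of $\mathcal N$, written in the monomials $\prod_i M_{i\sigma(i)}$, is unique, so it is fixed by these shifts. Its coefficients are periodic rational functions, hence constants. For such a basis element, the case $n=0$ reads

$$\sum_\sigma c_\sigma\prod_i\psi(z_i-\zeta_{\sigma(i)})=0$$

with constant $c_\sigma$. Taking residues at $\zeta_{\sigma(i)}=z_i+\frac12$ gives $c_\sigma=0$. Thus $\mathcal N=0$, and by (4.2) the map is an isomorphism. We have proved the factorization:

*For each $m$ there is a unique operator $\Theta_m$ on the block, with matrix elements in $\mathcal T$, such that for every $n$ and all outside inhomogeneities*

$$F_n=Z_n^2\;\Theta_m(\mathcal K_n). \tag{4.6}$$

*Its coefficients are rational functions of $z,\zeta$ over $\mathbb Q$. They are the unique solution of the finite linear system formed by (4.6) for $n=0,\dots,m$, whose left sides are given by (3.1).*

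As an example take $m=1$, and write $F_n=U_n+U_n'E$. Let $B_1=Z(x;y)Z(x';y')$ and $B_2=Z(x;y')Z(x';y)$, with the outside variables understood. Then $U_n+U'_n=B_1$, and

$$U_n=\frac{b(x,y)\,a(x',y')}{2(x-x')(y-y')}\,(B_1-B_2). \tag{4.7}$$

It suffices to check $n=0,1$. For $n=0$ both sides vanish. For $n=1$, (3.2) gives $U_1=b(x,y)a(x',y')a(X,Y)b(X,Y)$. On the other side, $B_1-B_2$ is a multiple of $a(X,Y)b(X,Y)$ that can be read from its coefficient of $Y^2$. The coefficient of $Y$ in $Z_2(x,X;y,Y)$ is $2y-x-X$, so this multiple is $2(x-x')(y-y')$, as required. Letting $x'\to x$ and $y'\to y$,

$$\rho=p+(1-p)E,\qquad p=\tfrac12\,a(x,y)\,b(x,y)\,\partial_x\partial_y\ln Z_L. \tag{4.8}$$

The case $N_h=L$, $N_p=L-\delta$ follows by taking the coefficient of $(y_{L-\delta+1}\cdots y_L)^{L-1}$ in $\Psi$. Each of these columns becomes a global generator that turns a blank into a state of $V$. Such generators supercommute, so we obtain a map from $\mathrm{Sym}^\delta V$ to the shorter chain. Since $R(\infty)=1$, its image is a multiplet with $t(u)=1$.

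This multiplet is non-zero whenever no $a_{ij}$ or $b_{ij}$ vanishes. Indeed, iterating (3.3) gives the component $\prod_{i+j\le L}b_{ij}\prod_{i+j\ge L+2}a_{ij}$ for the pairing of $i$ with $\overline{L+1-i}$, which is a non-vanishing statement at the level of diagrams. In $\mathbb C^{2|1}$ itself it is guaranteed when the leading coefficient of $Z_L$ is non-zero, as it is for generic parameters. In that case $\Psi\Psi^*/Z_L^2$, traced over the $\delta$ removed sites, tends to a projector onto the multiplet. Its density matrices are given by (4.6), with the same $\Theta_m$ and with every $Z$ replaced by its leading coefficient. For $N_p>N_h$ one uses the $x$ instead.

## 5. Thermodynamics of the model

We return to $N_h=N_p$ and set $X=Y=0$. As in [18,16], we write

$$-\psi(u)=\int_{-\infty}^\infty e^{u\lambda}e^{-|\lambda|/2}\,d\lambda.$$

Let $p_k$ be the orthonormal polynomials for this weight, with $\lambda p_k=\gamma_{k+1}p_{k+1}+\gamma_kp_{k-1}$. Theorem 1 of [16], at $x=0$, states that the monic orthogonal polynomials for $e^{-|\lambda|}$ have squared norms $(k!)^2(\pi/2)^{2k+1}(1+O(1/k))$. After rescaling, this gives

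$$\gamma_k/k\to\pi. \tag{5.1}$$

Put $\Phi_k(z)=\int p_k(\lambda)e^{z\lambda-|\lambda|/2}d\lambda$. Then

$$\Phi_k=2\gamma_1\cdots\gamma_k\,\frac{z^k}{k!}+\dots,\qquad \Phi_k'=\gamma_{k+1}\Phi_{k+1}+\gamma_k\Phi_{k-1},$$

and $-\psi(z-\zeta)=\sum_k\Phi_k(z)\Phi_k(-\zeta)$ as a power series.

At $X=Y=0$ the Schur complement eliminates the first $n$ Taylor coefficients in each variable. By triangularity, it removes exactly the terms $k<n$ of this sum. Up to a factor depending on $z$ and another depending on $\zeta$, both regular and non-zero at the origin, $\mathcal K_n$ therefore equals

$$\kappa_n(z,\zeta)=1+\sum_{l\ge1}\ \prod_{k=n+1}^{n+l}r_k(z)\,r_k(-\zeta),\qquad r_k=\frac{\Phi_k}{\Phi_{k-1}}. \tag{5.2}$$

We show that $r_k(z)\to\tan\pi z$, coefficient by coefficient. Write $r_k=(\gamma_k/k)\,z\,e^{\ell_k(z)}$ with $\ell_k(0)=0$. The equation for $\Phi_k'$ becomes

$$\frac{z\Phi_0'}{k\Phi_0}+1+\frac1k\sum_{j=1}^kz\ell_j'=\frac{\gamma_{k+1}^2}{k(k+1)}\,z^2e^{\ell_{k+1}}+e^{-\ell_k}. \tag{5.3}$$

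Suppose that the coefficients of $\ell_k$ of order less than $q$ converge. Let $c_k$ be the coefficient of $z^q$, and $C_k=c_1+\dots+c_k$. By (5.1) and (5.3), the sequence $\theta_k=c_k+qC_k/k$ has a limit $\theta$. With $w_k=(k+1)\cdots(k+q)$, we have

$$w_kC_k-w_{k-1}C_{k-1}=w_{k-1}\theta_k.$$

Summing gives $C_k/k\to\theta/(q+1)$, so $c_k$ converges too. By induction all coefficients converge. The limit of (5.3) is $r'=\pi(1+r^2)$ with $r(0)=0$, so $r=\tan\pi z$.

Each Taylor coefficient of (5.2) involves only finitely many terms. Hence, coefficient by coefficient,

$$\kappa_n\to\kappa_\infty=\frac1{1+\tan\pi z\,\tan\pi\zeta}=\frac{\cos\pi z\,\cos\pi\zeta}{\cos\pi(z-\zeta)}. \tag{5.4}$$

It remains to make the block homogeneous. Put $(z,\zeta)=\epsilon(z^0,\zeta^0)$, for a rational direction along which no denominator of $\Theta_m$ vanishes identically. By (4.6), $\Theta_m(\kappa_n)$ is regular at $\epsilon=0$. Its value $D_n$ is the constant term of a Laurent expansion. It is therefore a fixed polynomial, over $\mathbb Q$, in finitely many Taylor coefficients of $\kappa_n$. So $D_n$ converges to the corresponding value $D_\infty$ for $\kappa_\infty$.

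The density matrix is $D_n/\mathrm{str}\,D_n$. Since $\mathrm{str}\,F_n=Z(x,X;y,Y)Z(x',X;y',Y)$, equation (4.5) gives

$$\mathrm{str}\,D_n=4^{-2m^2}\Big(\det_{0\le i,j<m}[z^i\zeta^j]\,\kappa_n\Big)^2\ \to\ 4^{-2m^2}\pi^{2m(m-1)}\neq0.$$

A minor of size $k$ of $\kappa_\infty$ is a series in $(\pi\epsilon)^2$ with rational coefficients. By antisymmetry, it vanishes to order at least $k(k-1)$ in $\epsilon$. A product of complementary minors then vanishes to order at least $2m(m-1)$. The entries of $D_\infty$ thus lie in $\pi^{2m(m-1)}\mathbb Q[\pi^2]$. Other orders inside the block are reached with the rational matrices $R(0)$. We conclude:

*For $N_h=N_p\to\infty$ at $w=0$, the density matrix of any fixed block converges, and all its limiting entries are polynomials in $\pi^2$ with rational coefficients. For a standard block,*

$$\rho_\infty=4^{2m^2}\pi^{-2m(m-1)}\lim_{\epsilon\to0}\ \Theta_m\!\left(\frac1{\cos\pi(z_i-\zeta_j)}\right). \tag{5.5}$$

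We finish with the spin correlations of the alternating chain. On a $J$-$t$ site we let $\mathbf S$ act in the dual representation, so that the total spin is conserved. Two spins then contribute to $\mathbf S_i\cdot\mathbf S_j$ only when they lie on the same loop. The contribution is $\frac32$ for like sites and $-\frac32$ for unlike sites.

Define $\omega_L=\gamma_L^2/L^2$, and let $\sigma_L$ be the coefficient of $z^2$ in $\ell_{L-1}$. From (4.3) at the origin and the equation for $\Phi'_k$,

$$\omega_L=\frac{4A_{L+1}A_{L-1}}{A_L^2},\qquad \sigma_L=\frac{\sum_{k\le L}k^2\omega_k}{L(L+1)}-\frac{\sum_{k<L}k^2\omega_k}{L(L-1)},$$

with $A_0=1$. Equations (4.3) and (5.2) give $\partial_x\partial_y\ln Z_L=8-\omega_L$, so that $p=\omega_L/8-1$ in (4.8). Together with the three-site calculation of appendix B, this gives, for every $L\ge2$ and a $t$-$J$ site $j$,

$$\langle\mathbf S_j\cdot\mathbf S_{j+1}\rangle=\frac{3\omega_L}{16}-3,\qquad \langle\mathbf S_j\cdot\mathbf S_{j+2}\rangle=\frac38\big(42-4\omega_L-10\sigma_L+\omega_L\sigma_L\big). \tag{5.6}$$

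Since $\omega_L\to\pi^2$ and $\sigma_L\to\pi^2/3$, we obtain (1.1).

## Appendix A

Replace the points $z_i\pm\frac12$ in the definition of $W_n(z)$ by $z_i\pm h$. The conditions are linear equations with coefficients polynomial in $z$ and $h$. By scaling, their rank over $\mathbb Q(z,h)$ equals their rank at $h=\frac12$. Setting $h=0$ cannot increase the rank, so it suffices to bound the dimension there.

A polynomial $G$ in this space is determined by its values on the grid $\{z_1,\dots,z_{2m}\}^n$. For $h=0$ it vanishes at grid points with a repeated coordinate. It is therefore determined by the numbers

$$g_S=G(z_S)\Big/\prod_{i\in S}\prod_{j\ne i}(z_i-z_j),\qquad |S|=n.$$

Since the degree in each variable is at most $2m-2$, Lagrange interpolation gives $\sum_{i\notin T}g_{T\cup\{i\}}=0$ for every $T$ with $|T|=n-1$. This says that $g$ is a highest weight vector of $2m$ spins $\frac12$ with $n$ spins down. Such vectors form a space of dimension $d_n$ for $n\le m$, and there are none for $n>m$.

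## Appendix B

Take three sites $1,2,3$ of types $V,V^*,V$, all with parameter zero. The outside parameters $X_1,\dots,X_{L-2}$ and $Y_1,\dots,Y_{L-1}$ are arbitrary. Write

$$\rho=\alpha+\beta P_{13}+\mu_1E_{12}+\mu_2E_{23}+\mu_3E_{12}E_{23}+\mu_4E_{23}E_{12}.$$

The six coefficients add up to 1. Tracing out either end site gives $p=\alpha+\beta+\mu_1=\alpha+\beta+\mu_2$. Hence

$$\langle\mathbf S_1\cdot\mathbf S_3\rangle=\tfrac32(\beta+\mu_3+\mu_4)=\tfrac32(1-2p+\alpha+2\beta). \tag{B.1}$$

Conjugation by $R_{23}$ does not change $\alpha$ and $\beta$, so we may compute them in the standard order.

Let $\varphi(z)$ be the combination of the $\psi(z-Y_k)$ that vanishes at all the $X$. Let $\tilde K(z,\zeta)$ be $\psi(z-\zeta)$ plus a combination of the $\psi(z-Y_k)$, chosen to vanish at all the $X$. Expand

$$\tilde K(z,\zeta)/\varphi(z)=c_0(\zeta)+c_1(\zeta)\big[g(z)+\zeta h(z)+O(\zeta^2)\big],$$

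with $g=z+g_2z^2+g_3z^3+\dots$ and $h=h_2z^2+h_3z^3+\dots$. Put

$$\sigma=g_3-g_2^2,\qquad\omega=-h_2,\qquad\nu=g_2h_3-g_3h_2.$$

Eliminating the rows $X$ in (3.9) reduces the determinants to those with columns $1$, $\tilde K/\varphi$ and, for a double column, $\partial_\zeta\tilde K/\varphi$. Expanding them gives $\omega=8(1+p)$ and, with the outside variables understood,

$$Z_L(\epsilon,i\epsilon;0)\,Z_L(-\epsilon,-i\epsilon;0)=Z_L^2\big[1+2i\sigma\epsilon^2+O(\epsilon^3)\big],$$

$$(\tfrac14-\epsilon^2)^2\,Z_{L+1}(i\epsilon,-\epsilon,-i\epsilon;0,0)\,Z_{L-1}(\epsilon)=Z_L^2\big[\omega+h_3\epsilon-\nu\epsilon^2+O(\epsilon^3)\big].$$

We claim that

$$\alpha=\frac{\omega-2\sigma-2}{12},\qquad\beta=\frac{\nu-8\omega+40}{8}+7\alpha. \tag{B.2}$$

Multiply both sides by $Z_L^2$. The proofs of i–iii did not require equal numbers of the two types in the block. Also, for the four points $z_i=\epsilon,i\epsilon,-\epsilon,-i\epsilon$ we have $\prod_i(Y-z_i)=Y^4-\epsilon^4$. Both sides are therefore symmetric polynomials of degree at most $2L-2$ in each outside variable, and they obey the same recursion ii. They vanish at $(X_1,X_2)=(\frac12,-\frac12)$. They are divisible by $Y^4$ at $(Y_1,Y_2)=(Y+\frac12,Y-\frac12)$.

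If the two sides agree for $L-1$, their difference is $G\prod_{k,l} a(X_k,Y_l)b(X_k,Y_l)$. Here $G$ is independent of the $X$ and has degree at most 2 in each $Y$. For $L\ge4$ the condition on the $X$ forces $G=0$. For $L=3$ the condition on the $Y$ makes $G$ a combination of $1-(Y_1-Y_2)^2$ and $(Y_1Y_2+\frac14)^2$. These remain independent at $Y_1=-Y_2$. Only two checks are left.

*The case $L=2$.* There is no outside $t$-$J$ site, so $\alpha=\beta=0$. Expanding $\psi(z-\zeta)/\psi(z-Y)$ gives

$$g=z-2Yz^2+4z^3+\dots,\qquad h=(8Y^2-10)z^2+16Yz^3+\dots$$

Thus $\sigma=4-4Y^2$, $\omega=10-8Y^2$ and $\nu=40-64Y^2$, and (B.2) holds.

*The case $L=3$, $X=0$, $Y_1=-Y_2=Y$.* Put $\eta=\frac14-Y^2$, $v=1/(1+\eta)$ and $\Pi=\eta^2-(1-2\eta)z^2+z^4$. Up to normalization,

$$\varphi=\frac z\Pi,\qquad\tilde K(z,0)=\frac1{1-4z^2}-\frac{\eta(\eta-z^2)}{\Pi},\qquad\partial_\zeta\tilde K(z,0)=\frac{-8z}{(1-4z^2)^2}.$$

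This gives $\sigma=4-v$, $\omega=16-8v$ and $\nu=\sigma\omega$.

The terms $\alpha,\beta$ arise when site 2 is paired with $X$ in both $\Psi$ and $\Psi^*$. By (3.3) and (3.2),

$$Z_3^2(\alpha+\beta)=\frac{\eta^2}{16}\cdot4\eta^2,\qquad Z_3^2(\alpha-\beta)=\frac{\eta^2}{16}\cdot4\eta,$$

and (3.9) gives $Z_3=\eta(1+\eta)/2$. Therefore $\alpha=(1-v)/2$ and $\beta=(1-v)(1-2v)/2$, in agreement with (B.2).

This proves (B.2). For $X=Y=0$, we may take $\varphi\propto\Phi_{L-2}$ and $\tilde K=K_{L-1}$, so $g$ is proportional to the odd function $r_{L-1}$. Then $\sigma=\sigma_L$, $\omega=\omega_L$ and $\nu=\omega_L\sigma_L$. Substituting (B.2) into (B.1) gives the second formula of (5.6).

## References

[1] J. Abad and M. Ríos, cond-mat/9806106.

[2] J. Links and A. Foerster, *J. Phys.* **A32** (1999) 147.

[3] R. M. Gade, *J. Phys.* **A32** (1999) 7071.

[4] F. H. L. Essler, H. Frahm and H. Saleur, *Nucl. Phys.* **B712** (2005) 513.

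[5] H. Frahm and M. J. Martins, arXiv:1012.1753 and arXiv:1202.4676. H. Frahm and K. Hobuß, arXiv:1703.08054.

[6] H. E. Boos and V. E. Korepin, *J. Phys.* **A34** (2001) 5311. M. Jimbo, T. Miwa and F. Smirnov, *J. Phys.* **A42** (2009) 304018.

[7] A. Klümper, D. Nawrath and J. Suzuki, arXiv:1304.5512. M. Jimbo, T. Miwa and F. Smirnov, arXiv:1402.6893. C. Babenko and F. Smirnov, arXiv:1902.07054.

[8] S.-Y. Zhao, W.-L. Yang and Y.-Z. Zhang, hep-th/0511028.

[9] H. Boos, A. Hutsalyuk and Kh. Nirov, arXiv:1804.09756. G. A. P. Ribeiro and A. Klümper, arXiv:1804.10169.

[10] P. Di Francesco and P. Zinn-Justin, *Electron. J. Combin.* **12** (2005) R6; *Commun. Math. Phys.* **262** (2006) 459.

[11] J. de Gier and B. Nienhuis, math/0410392.

[12] A. Knutson and P. Zinn-Justin, arXiv:2411.11208 and arXiv:2509.01857.

[13] C. Hagendorf, arXiv:1405.4726.

[14] V. E. Korepin, *Commun. Math. Phys.* **86** (1982) 391. A. G. Izergin, *Sov. Phys. Dokl.* **32** (1987) 878.

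[15] J. L. Cardy and G. Mussardo, *Nucl. Phys.* **B340** (1990) 387.

[16] P. Bleher and T. Bothner, arXiv:1208.6276.

[17] B. Rhoades and M. Skandera, *Ann. Comb.* **9** (2005) 451.

[18] P. Zinn-Justin, *Phys. Rev.* **E62** (2000) 3411.
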